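\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bp}{\mathbf P}
\newcommand{\1}{\mathbf 1}
\newcommand{\cc}{\mathcal C}
\newcommand{\co}{\mathcal O}
\newcommand{\cf}{\mathcal F}
\newcommand{\cg}{\mathcal G}
\newcommand{\ch}{\mathcal H}
\newcommand{\ck}{\mathcal K}
\newcommand{\cm}{\mathcal M}
\newcommand{\cp}{\mathcal P}
\newcommand{\cs}{\mathcal S}
\newcommand{\Rs}{\mathcal R_*}
\newcommand{\bal}{\boldsymbol\alpha}
\newcommand{\bla}{\boldsymbol\lambda}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\brho}{\boldsymbol\rho}
\newcommand{\bH}{\mathbf H}
\newcommand{\Id}{\mathrm{Id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
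\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Diffusion limits of loss networks]{Diffusion Limits of Loss Networks\\ with General Holding Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a loss network, a call occupies circuits on several links at once and is lost if any of them is unavailable. We prove a functional central limit theorem for such a network in equilibrium, as arrival rates and capacities grow in proportion. Underloaded, critically loaded and overloaded links may be present together, a call may need several circuits of one link, and the holding times need no moment beyond the first. The limit solves a Volterra-Skorokhod problem with a matrix kernel in a polyhedron, whose faces come from the critical links. The overloaded links act through a mobility matrix given by a variational formula. Except in a case that we characterize, this matrix is smaller than the one predicted by independent blocking, even for exponential holding times. If no link is overloaded, the theorem holds for every network and all holding time distributions with finite mean. Otherwise we assume a nondegeneracy condition, and a density for the holding times of routes through overloaded links. The density cannot be dropped: the conclusion fails for constant holding times on one link with two call sizes.
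\end{abstract}

\maketitle

\section{Introduction}
The loss network is the basic model of calls that compete for several resources at once. There are $J$ links and $R$ routes. A call on route $r$ needs $A_{jr}$ circuits of link $j$ for a holding time with distribution $G_r$, and it is lost if these circuits are not free when it arrives. With Poisson arrivals, the vector of numbers of calls in progress has a truncated Poisson stationary law, which involves $G_r$ only through its mean \cite{BLL}.

Let the arrival rates and capacities be of order $n$. Kelly \cite{Kelly86} showed that the stationary law concentrates near a point $n\rho$, at which each link is underloaded, critical or overloaded. The central limit theorem at a fixed time is due to Kelly \cite{Kelly86} and to Hunt and Kelly \cite{HuntKelly}. For exponential holding times, Hunt and Kurtz \cite{HuntKurtz} obtained the fluid dynamics, building on Hunt's thesis, and Zachary \cite{Zachary} proved their convergence to $\rho$. See \cite{Kelly91,ZZ} for surveys. Much less is known about the process at scale $\sqrt n$. Limits are available for one link with exponential holding times, in critical load \cite{PR} and in overload \cite{FRT}. General service times have been treated for many-server queues with waiting \cite{Reed,KR}, where the state is not reflected.

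Two features make the network problem difficult. The free capacity of an overloaded link is of order one and moves at speed $n$, and its fluctuations contribute to the limit. Also, with general holding times the occupancy is not Markov, and the effect of a lost call fades according to $1-G_r$. Wang and Chakraborty \cite{WC} recently captured the second effect for one link and one route. They introduced the Volterra-Skorokhod problem, in which the regulator is convolved with a kernel, and showed that it gives the fluid limit of the loss queue.

We find the limit at scale $\sqrt n$ for networks. Let $\co$ and $\cc$ be the sets of overloaded and critical links, and let $X^n$ be the stationary occupancy process. We show that $(X^n-n\rho)/\sqrt n$ converges to the solution of
\[
\hat X(t)=\Psi(t)-\int_0^t\ck(t-s)A_\cc^\top\,d\eta(s),\qquad A_\co\hat X(t)=\beta_\co,\quad A_\cc\hat X(t)\leq\beta_\cc .
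\]
Here $\beta$ is the $\sqrt n$-term of the capacities, $\eta_j$ increases only when constraint $j$ is tight, and $\Psi$ is Gaussian given $\hat X(0)$. The kernel $\ck$ and the input $\Psi$ are explicit in terms of the $G_r$ and the \emph{mobility matrix} $M=\ck(0)$, defined by
\begin{equation}\label{eq:M}
\theta^\top M\theta=\inf_g\sum_{r}\alpha_r\sum_{z\in\Z_+^\co}\pi(z)\bigl(\theta_r+g(z)-g(z+a_r)\bigr)^2,\qquad\theta\in\R^R.
\end{equation}
In this formula $g$ ranges over finitely supported functions, $\alpha_r$ is the fluid admission rate of route $r$, the vector $a_r$ is its requirement on the overloaded links, and $\pi$ is the geometric limit law of their free capacities.

The proof uses time reversal twice. First, we write the net flow of calls as the difference of a forward and a backward martingale and project out its gradient part. These ideas come from the theory of reversible Markov processes \cite{KV,LZ,DFGW}. They apply here because the collection of carried calls is reversible although $X^n$ is not Markov. Second, a holding time becomes an independent mark of the departure epoch when time runs backward. This lets us reweight the departures so that their hazard rate is bounded, and it is why no regularity of the densities is needed. The directions of reflection come from a one-block estimate, in the sense of \cite{KL}, for a null recurrent chain.

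The main result is Theorem~\ref{thm:main}. It includes the limit of the lost traffic, and it extends to time-varying perturbations of the arrival rates of order $\sqrt n$ (Corollary~\ref{cor:time}). Without overloaded links it requires nothing of the network and only finite means of the $G_r$ (Corollary~\ref{cor:critical}). For exponential holding times the limit is a reflected Ornstein-Uhlenbeck process (Corollary~\ref{cor:exp}). To our knowledge, even this case is new for general networks with overloaded links. Links block independently in the stationary limit \cite{Kelly86}, but not in the transient fluid dynamics \cite{HuntKurtz}. Proposition~\ref{prop:M} determines exactly when independent blocking gives the right mobility, and Proposition~\ref{prop:explicit} shows that it can be wrong by an arbitrarily large factor. Proposition~\ref{prop:constant} shows that our density assumption cannot be removed.

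The closest works are \cite{HuntKelly}, \cite{FRT} and \cite{WC}. Our theorem is the process version of the first. The second treats one overloaded Markovian link, and the third treats one link at the fluid scale. Both cover situations that we do not, namely transient fluid trajectories and, in \cite{WC}, non-Poisson arrivals. Section~\ref{sec:vsp} adapts the fixed point argument of \cite{WC} to polyhedra, and the new probabilistic work is in Sections~\ref{sec:net} and~\ref{sec:example}.

Section~\ref{sec:prelim} collects notation and tools. Section~\ref{sec:vsp} constructs the reflection map, and Section~\ref{sec:net} proves the limit theorem. Section~\ref{sec:example} studies a link with two call sizes, and Section~\ref{sec:conclusion} lists what remains open.

\section{Preliminaries}\label{sec:prelim}
\subsection{Function spaces and martingales}
Fix $T>0$. For a function on $[0,T]$ let $\|f\|_T=\sup_{t\leq T}|f(t)|$. Weak convergence of c\`adl\`ag processes in the $J_1$ topology is written $\Rightarrow$. A sequence is $C$-tight if it is tight and its limit points are continuous. The letter $C$ also denotes constants that do not depend on $n$. For a family such as $(\alpha_r)$, the bold letter $\bal$ is the corresponding diagonal matrix. We write $\pi(f)=\sum_z\pi(z)f(z)$.

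We use the martingale central limit theorem in the following form \cite[Theorem VIII.3.22]{JS}. Let $\cm^n$ be square integrable vector martingales for filtrations $(\cf^n_t)$, with $\cm^n(0)=0$. Suppose that the predictable brackets converge in probability, at each time, to a continuous deterministic function, and that
\[
\E\sum_{s\leq T}|\Delta\cm^n(s)|^2\1_{\{|\Delta\cm^n(s)|>\varepsilon\}}\to0\qquad\text{for all }\varepsilon>0.
\]
Then $\cm^n$ converges to the continuous Gaussian martingale with that bracket. The hypotheses survive conditioning on events of $\cf_0^n$ whose probabilities stay away from zero. Hence $\cm^n$ is asymptotically independent of $\cf_0^n$.

\subsection{Convolution and weighted norm}
Let $\nu$ be a matrix-valued measure on $(0,\infty)$ with finite variation on bounded sets. Put $(\nu*f)(t)=\int_{(0,t]}\nu(ds)f(t-s)$ and $\|f\|_{\gamma,T}=\sup_{t\leq T}e^{-\gamma t}|f(t)|$. Then
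\begin{equation}\label{eq:weighted}
\|\nu*f\|_{\gamma,T}\leq r_\nu(\gamma)\|f\|_{\gamma,T},\qquad r_\nu(\gamma):=\int_{(0,T]}e^{-\gamma s}\,|\nu|(ds)\to0\quad\text{as }\gamma\to\infty .
\end{equation}
The operator $\Id+\nu*$ is therefore invertible on bounded Borel functions, by a Neumann series. It and its inverse preserve the continuous functions that vanish at $0$.

\section{Volterra-Skorokhod problem in a polyhedron}\label{sec:vsp}
Let $M$ be a symmetric positive semidefinite $R\times R$ matrix with range $V$. Let $A_\cc$ be a matrix whose rows $A_j$, $j\in\cc$, do not vanish identically on $V$. Consider a polyhedron
\[
\cp=\{u\in u_0+V:\ A_ju\leq\beta_j\text{ for }j\in\cc\}
\]
that contains a point at which all the inequalities are strict. An \emph{input} is a continuous function $\psi:[0,T]\to u_0+V$ with $\psi(0)\in\cp$.

\begin{definition}\label{def:vsp}
Let $\ck$ be a bounded Borel function from $[0,T]$ to the $R\times R$ matrices. A pair $(u,\eta)$ solves the Volterra-Skorokhod problem in $\cp$ with kernel $\ck$ for the input $\psi$ if
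\begin{enumerate}[label=\arabic*.]
\item $u(t)=\psi(t)-\int_{[0,t]}\ck(t-s)A_\cc^\top\,d\eta(s)$ for $t\leq T$,
\item $u$ is continuous with values in $\cp$,
\item each $\eta_j$ is nondecreasing and right continuous, with $\eta_j(0)=0$,
\item $\int_{[0,T]}(\beta_j-A_ju(s))\,d\eta_j(s)=0$ for $j\in\cc$.
\end{enumerate}
\end{definition}

For the inner product $v^\top M^{-1}v'$ on $V$, the vector $MA_j^\top$ is an outer normal of constraint $j$. The case $\ck\equiv M$ is thus the Skorokhod problem with normal reflection in a convex polyhedron. It has a solution for every input, and $u=\Gamma(\psi)$ is unique \cite{Tanaka}. By \cite{DI} there is a constant $L$ with
\begin{equation}\label{eq:DI}
\|\Gamma(\psi)-\Gamma(\psi')\|_t\leq L\|\psi-\psi'\|_t,\qquad t\leq T.
\end{equation}

\begin{theorem}\label{thm:vsp}
Let $\nu$ be as in \eqref{eq:weighted}, with columns taking values in $V$, and let $\ck$ solve $\ck+\nu*\ck=M$. For every input $\psi$ the problem of Definition~\ref{def:vsp} has a solution, and its first component $\Gamma_\ck(\psi)$ is unique. The map $\Gamma_\ck$ is nonanticipating and Lipschitz in $\|\cdot\|_T$.
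\end{theorem}
\begin{proof}
By Fubini's theorem, $\Id+\nu*$ sends the integral in Condition~1 to $MA_\cc^\top\eta$. Condition~1 is therefore equivalent to
\[
u=\psi+\nu*(\psi-u)-MA_\cc^\top\eta .
\]
If $u$ is continuous and $\cp$-valued with $u(0)=\psi(0)$, then $\psi+\nu*(\psi-u)$ is an input. The first components of solutions are thus the fixed points of $u\mapsto\Gamma(\psi+\nu*(\psi-u))$ in the complete space of such $u$.

By \eqref{eq:DI}, $\Gamma$ is $L$-Lipschitz in every norm $\|\cdot\|_{\gamma,T}$. If $Lr_\nu(\gamma)\leq1/2$, the map above is a contraction by \eqref{eq:weighted}. The fixed points for two inputs then satisfy
\[
\|u-u'\|_{\gamma,T}\leq(L+\tfrac12)\|\psi-\psi'\|_{\gamma,T}+\tfrac12\|u-u'\|_{\gamma,T},
\]
which gives the Lipschitz property. Uniqueness on each $[0,t]$ gives nonanticipation.
\end{proof}

\section{Diffusion Limits of Loss Networks}\label{sec:net}
\subsection{Model and equilibrium}
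Let $A$ be a $J\times R$ matrix of nonnegative integers with no zero row, and let $A_I$ be the submatrix of the rows in $I$. In the $n$-th network, route-$r$ calls arrive as a Poisson process $N_r^n$ of rate $n\lambda_r>0$. Their holding times have distribution $G_r$ on $(0,\infty)$, with mean $1/\mu_r<\infty$. All arrival processes and holding times are independent. Put $K_r=1-G_r$ and $F_r(t)=\mu_r\int_0^tK_r(s)\,ds$. The capacities form an integer vector
\[
c^n=nc+\sqrt n\,\beta+o(\sqrt n),\qquad c\in(0,\infty)^J,\quad\beta\in\R^J .
\]
A call is admitted if the vector $X^n$ of numbers of calls in progress stays in $\cs^n=\{x\in\Z_+^R:Ax\leq c^n\}$. We write $E_r^n(t)$ and $D_r^n(t)$ for the numbers of admissions and departures in $(0,t]$.

By \cite{Kelly86} there is $p\in(0,1]^J$ such that, with
\[
\alpha_r=\lambda_r\prod_jp_j^{A_{jr}},\qquad\rho_r=\alpha_r/\mu_r,
\]
we have $A\rho\leq c$, and $A_j\rho=c_j$ whenever $p_j<1$. Fix such a $p$. The overloaded and critical links are
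\[
\co=\{j:p_j<1\},\qquad\cc=\{j:p_j=1,\ A_j\rho=c_j\},
\]
and the other links are underloaded. Let $a_r$ be column $r$ of $A_\co$, and let $d$ be the number of distinct nonzero vectors among the $a_r$. Set
\[
V=\ker A_\co,\qquad\cp=\{u\in\R^R:A_\co u=\beta_\co,\ A_\cc u\leq\beta_\cc\}.
\]

\begin{assumption}\label{asm}
\leavevmode
\begin{enumerate}[label=\roman*.]
\item \emph{(equilibrium)} The calls in progress at time $0$, with their admission and departure times, are those of the stationary network with infinite capacities, conditioned on $X^n(0)\in\cs^n$.
\item \emph{(nondegeneracy)} $A_I$ maps $\Z^R$ onto $\Z^I$ for $I=\co$ and for $I=\co\cup\{j\}$, $j\in\cc$. It has full row rank for $I=\co\cup\{j,k\}$, $j,k\in\cc$. Some $u\in\cp$ has $A_ju<\beta_j$ for all $j\in\cc$.
\item \emph{(holding times)} Either $d=|\co|$, or $G_r$ has a density whenever $a_r\neq0$.
\end{enumerate}
\end{assumption}

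\begin{remark}\label{rk:asm}
Condition (ii) follows from the usual hypothesis $A\Z^R=\Z^J$, which holds for instance if each link has a route that uses one circuit of that link and nothing else. If $\co=\emptyset$, then (iii) is automatic and (ii) is no restriction. Indeed, $\cs^n$ is unchanged if we divide each row and its capacity by the greatest common divisor of the row, round the capacity down, and merge equal rows, keeping the least capacity. The resulting rows are primitive and pairwise linearly independent, and any $u$ with sufficiently negative coordinates satisfies the strict inequalities.
\end{remark}

Assumption~\ref{asm} is in force for the rest of this section. Let $Z^n=c^n-AX^n$ be the vector of free capacities, let $\zeta^n=Z^n_\co$, and put
\[
\hat X^n=\frac{X^n-n\rho}{\sqrt n},\quad\hat N^n(t)=\frac{N^n(t)-n\lambda t}{\sqrt n},\quad\hat E^n(t)=\frac{E^n(t)-n\alpha t}{\sqrt n},\quad\hat D^n(t)=\frac{D^n(t)-n\alpha t}{\sqrt n}.
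\]
The law $\pi(z)=\prod_{j\in\co}(1-p_j)p_j^{z_j}$ on $\Z_+^\co$ satisfies
\begin{equation}\label{eq:db}
\lambda_r\pi(z+a_r)=\alpha_r\pi(z).
\end{equation}
When $\co=\emptyset$, the set $\Z_+^\co$ is a single point. The next two lemmas are essentially classical \cite{BLL,Kelly86,HuntKelly}. We prove them in the form that we need.

\begin{lemma}\label{lem:rev}
Record each carried call by its route and its holding interval. The law of the collection of carried calls that meet $[0,T]$ is invariant under $t\mapsto T-t$. The network is stationary. Given $X^n(t)$, the pairs (age, residual holding time) of the calls in progress are independent, and on route $r$ they have a common law with both marginals $F_r$.
\end{lemma}
\begin{proof}
With infinite capacities, the calls that meet $[0,T]$ form a finite Poisson process. Its law is invariant under the reflection, and almost surely no two calls share an endpoint. The calls covering time $0$ have the stated conditional law, which is symmetric in age and residual time.

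In the loss network, route-$r$ calls are admitted with intensity $n\lambda_r\1_{\{X^n(s-)+e_r\in\cs^n\}}$ and carry independent holding times. By the likelihood formula for marked point processes \cite[Chapter VIII]{Bremaud}, the collection of carried calls has a density with respect to the Poisson process, proportional to
\[
\1_{\{X^n(s)\in\cs^n\text{ for all }s\leq T\}}\exp\Bigl(\sum_rn\lambda_r\int_0^T\1_{\{X^n(s)+e_r\notin\cs^n\}}\,ds\Bigr).
\]
This density is invariant under the reflection. Hence the calls in progress at $T$ have the law of those in progress at $0$ with ages and residual times exchanged, which is the same law. Since $T$ is arbitrary and the configuration of calls is a Markov process, the network is stationary.
\end{proof}

\begin{lemma}\label{lem:static}
All moments of $\hat X^n(0)$ are bounded in $n$, and $\hat X^n(0)$ converges in law to a vector $\hat X(0)$ with density proportional to $\exp(-\sum_ru_r^2/2\rho_r)$ on $\cp$. For $I\subseteq\cc$ with $|I|\leq2$, and all $z$ and $k$,
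\begin{equation}\label{eq:static}
\bp\bigl(\zeta^n(t)=z,\ Z_I^n(t)=k\bigr)\leq C\pi(z)\,n^{-|I|/2}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\xi$ have independent Poisson coordinates with means $n\rho_r$. By the definition of $\rho$,
\begin{equation}\label{eq:tilt}
\bp(X^n(0)=x)=\mathcal Z_n^{-1}\,\bp(\xi=x)\,\pi(c^n_\co-A_\co x),\qquad x\in\cs^n,
\end{equation}
where $\mathcal Z_n$ is a normalizing constant. Write $u=(x-n\rho)/\sqrt n$. The largest atom of a Poisson law with mean $m$ is at most $Cm^{-1/2}$. Exponential tilting with parameter $\pm n^{-1/2}$ therefore gives
\begin{equation}\label{eq:poisson}
\bp(\xi=x)\leq Cn^{-R/2}e^{-\sum_r|u_r|}.
\end{equation}
If $A_{I'}$ has full row rank, then $x$ is determined by $A_{I'}x$ and a fixed set of $R-|I'|$ of its coordinates. Hence, for each $q\geq0$,
\begin{equation}\label{eq:slice}
\sup_y\sum_{x:\,A_{I'}x=y}(1+|u|)^q\,\bp(\xi=x)\leq Cn^{-|I'|/2}.
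\end{equation}

For fixed $z$, the set $\{x\in\Z^R:A_\co x=c^n_\co-z\}$ is a translate of the lattice $\Z^R\cap V$, by Assumption~\ref{asm}(ii). Let $f$ be bounded and continuous. By Stirling's formula and \eqref{eq:poisson}, the Riemann sums
\[
n^{|\co|/2}\sum_{x\in\cs^n:\,A_\co x=c^n_\co-z}f(u)\,\bp(\xi=x)
\]
converge to $c_0\int_\cp f(u)\exp(-\sum_ru_r^2/2\rho_r)\,du$, where $c_0>0$ does not depend on $z$. By \eqref{eq:slice} we may sum this convergence against $\pi(z)$. This proves the limit law and shows that $\mathcal Z_n\geq C^{-1}n^{-|\co|/2}$. The moment bounds and \eqref{eq:static} now follow from \eqref{eq:tilt} and \eqref{eq:slice} with $I'=\co\cup I$.
\end{proof}

Let $\bar a=\max A_{jr}$. Lemma~\ref{lem:static} gives
\begin{equation}\label{eq:rare}
\bp(Z_j^n(t)<\bar a)\leq Cn^{-1/2}\quad(j\in\cc),\qquad\bp(Z_j^n(t)<\bar a)\leq Cn^{-2}\quad(j\notin\co\cup\cc).
\end{equation}
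It also shows that $f(\zeta^n(t))$ is uniformly integrable for every $f\in\ell^1(\pi)$.

\subsection{The mobility matrix}
Let $\ch$ be the Hilbert space of families $\varphi=(\varphi_r(z))$, with $r\leq R$ and $z\in\Z_+^\co$, for the inner product $\langle\varphi,\varphi'\rangle=\sum_r\alpha_r\pi(\varphi_r\varphi_r')$. We regard $\theta\in\R^R$ as the constant family $\varphi_r\equiv\theta_r$. The formula $(\nabla g)_r(z)=g(z)-g(z+a_r)$ defines a bounded operator from $\ell^2(\pi)$ to $\ch$, by \eqref{eq:db}. Let $\cg$ be the closure of its range, and let $\Pi$ be the orthogonal projection onto $\cg^\perp$. Then \eqref{eq:M} says that $M$ is the symmetric matrix with $\theta^\top M\theta'=\langle\Pi\theta,\Pi\theta'\rangle$. We compare it with
\[
M_0=\bal-\bal A_\co^\top(A_\co\bal A_\co^\top)^{-1}A_\co\bal .
\]

\begin{proposition}\label{prop:M}
\leavevmode
\begin{enumerate}[label=(\roman*)]
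\item For $\theta\in\R^R$, the family $\varphi=\Pi\theta$ satisfies $\alpha_r\pi(\varphi_r)=(M\theta)_r$ and
\begin{equation}\label{eq:div}
\sum_r\lambda_r\varphi_r(z-a_r)\1_{\{z\geq a_r\}}=\sum_r\alpha_r\varphi_r(z),\qquad z\in\Z_+^\co.
\end{equation}
If $a_r=0$, then $\varphi_r\equiv\theta_r$.
\item The range of $M$ is $V$.
\item $M\leq M_0$ as quadratic forms, and $M=M_0$ if and only if $d=|\co|$. In that case $\Pi\theta$ is a constant family for every $\theta\in\R^R$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) We have $\alpha_r\pi(\varphi_r)=\langle\Pi\theta,e_r\rangle=(M\theta)_r$. By \eqref{eq:db}, equation \eqref{eq:div} states that $\langle\varphi,\nabla\1_{\{z\}}\rangle=0$, and so it characterizes $\cg^\perp$. If $a_r=0$, then component $r$ of every element of $\cg$ vanishes.

(ii) The kernel of $M$ is $\R^R\cap\cg$. It contains the row space $\mathcal L$ of $A_\co$, which consists of the gradients of linear functions. Conversely, let $\theta=\lim\nabla g_k$, so that the convergence also holds pointwise. Let $v\in\Z^R\cap V$, with positive and negative parts $v^\pm$. Summing $\nabla g_k$ along a path from $0$ with $v_r^\pm$ steps $a_r$ gives
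\[
\theta^\top v^\pm=\lim_k\bigl(g_k(0)-g_k(A_\co v^\pm)\bigr).
\]
As $A_\co v^+=A_\co v^-$, we get $\theta^\top v=0$. Such $v$ span $V$, and hence $\theta\in\mathcal L$. Thus $\ker M=\mathcal L$.

(iii) The number $\theta^\top M_0\theta$ is the squared distance in $\ch$ from $\theta$ to $\mathcal L\subseteq\cg$. Hence $M\leq M_0$. Let $\mathcal T$ be the complement of $\mathcal L$ in $\R^R$ for the inner product of $\ch$. It has dimension $R-|\co|$ and contains $\R^R\cap\cg^\perp$. We have $M=M_0$ exactly when these two spaces coincide, and $\Pi$ then maps $\R^R$ onto $\mathcal T$. For a constant family $\theta$, equation \eqref{eq:div} reads
\[
\sum_{a\neq0}\Bigl(\sum_{r:\,a_r=a}\lambda_r\theta_r\Bigr)\Bigl(\1_{\{z\geq a\}}-\prod_{j\in\co}p_j^{a_j}\Bigr)=0 .
\]
The functions $\1_{\{z\geq a\}}$, $a\in\Z_+^\co$, are linearly independent. So \eqref{eq:div} holds if and only if the $d$ inner sums vanish, and $\R^R\cap\cg^\perp$ has dimension $R-d$.
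\end{proof}

\begin{remark}
The matrix $M_0$ is the prediction of independent blocking. It arises if one supposes that route $r$ is admitted at rate $n\lambda_r\prod_jp_j(t)^{A_{jr}}$, with $p(t)$ adjusting to keep the overloaded links full, and linearizes. By (iii), this prediction is already wrong for two overloaded links carrying two local routes and one through route.
\end{remark}

\subsection{Averaging and time reversal}
The first lemma averages over the free capacities, both in the interior of $\cp$ and at a face.

\begin{lemma}\label{lem:avg}
Let $I=\co$ and $s_n=1$, or let $I=\co\cup\{j\}$ with $j\in\cc$ and $s_n=\sqrt n$. Define the measure $\pi_I(z)=\pi(z_\co)$ on $\Z_+^I$. If $f\in\ell^1(\pi_I)$ and $\pi_I(f)=0$, then for each $t$,
\[
s_n\,\E\Bigl|\int_0^tf(Z_I^n(s))\,ds\Bigr|\to0 .
\]
\end{lemma}
\begin{proof}
By \eqref{eq:static}, the left side is at most $Ct\,\pi_I(|f|)$. We may therefore assume that $f$ has finite support.

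\emph{Step 1: The frozen chain.} Let $\zeta$ be the chain on $\Z_+^I$ that jumps by $A_Ie_r$ at rate $\alpha_r$, and by $-A_Ie_r$ at rate $\lambda_r$ whenever it can. It is reversible for $\pi_I$. It is irreducible, because $z'-z=A_Iv$ for some $v\in\Z^R$, and the upward steps can be made first. It is also recurrent. For $I=\co$ the measure $\pi_I$ is finite. Otherwise the functions $(1-z_j/k)^+$ lie in $\ell^2(\pi_I)$, tend to $1$ as $k\to\infty$, and have Dirichlet energy $O(1/k)$.

Let $P$ be the $\sigma$-finite stationary measure on two-sided paths with marginal $\pi_I$. The shifts $\vartheta_s$ of an irreducible recurrent chain are ergodic for $P$ (see \cite{HR}). By the Hahn-Banach theorem, the functions $\Phi-\Phi\circ\vartheta_s$, $\Phi\in L^1(P)$, thus span a dense subspace of the functions in $L^1(P)$ with integral zero. The time average of such a function over $[0,\ell]$ has norm at most $2|s|\,\|\Phi\|_1/\ell$. Hence
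\begin{equation}\label{eq:erg}
\sum_z\pi_I(z)\,\E_z\Bigl|\frac1\ell\int_0^\ell f(\zeta(s))\,ds\Bigr|\to0\qquad\text{as }\ell\to\infty.
\end{equation}

\emph{Step 2: One block.} Cut $[0,t]$ into blocks of length $\ell/n$. By stationarity, the quantity in the lemma is at most
\begin{equation}\label{eq:block}
t\sum_zs_n\,\E\Bigl[\Bigl|\frac1\ell\int_0^\ell f(Z_I^n(s/n))\,ds\Bigr|;\ Z_I^n(0)=z\Bigr]+\frac{C\ell}n .
\end{equation}
Call $X^n(0)$ good if $|\hat X^n(0)|\leq n^{1/4}$ and $Z_k^n(0)\geq n^{1/4}$ for all $k\notin I$. For fixed $z$, Lemma~\ref{lem:static} gives $s_n\bp(Z_I^n(0)=z,\ X^n(0)\text{ not good})\to0$.

Condition on a good state with $Z_I^n(0)=z$. The residual times are independent, and $nF_r(s/n)\to\mu_rs$. On the time scale $1/n$, the departures of the initial calls therefore converge to independent Poisson processes of rates $\alpha_r$. With probability tending to one, no call arrives and leaves within the block, and no link outside $I$ rejects a call. Hence $Z_I^n(\cdot/n)$ converges in law on $[0,\ell]$ to $\zeta$ started at $z$, uniformly over such states.

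Finally, reaching the support of $f$ from $z$ takes at least $|z|/C-C$ arrivals, and the number of arrivals in a block is Poisson with mean independent of $n$. With \eqref{eq:static}, this dominates the terms of \eqref{eq:block} by a summable function of $z$. The upper limit of \eqref{eq:block} is thus at most $Ct$ times the left side of \eqref{eq:erg}, where $C$ is the constant in \eqref{eq:static}. Let $\ell\to\infty$.
\end{proof}

Approximating $w$ by step functions, we deduce for $f\in\ell^1(\pi)$ and bounded Borel $w$ that
\begin{equation}\label{eq:lln}
\int_0^tw(s)f(\zeta^n(s))\,ds\to\pi(f)\int_0^tw(s)\,ds\qquad\text{in }L^1 .
\end{equation}

For $\varphi\in\ch$ define the weighted net flow
\[
J^n_\varphi(t)=\frac1{\sqrt n}\sum_r\Bigl(\int_0^t\varphi_r(\zeta^n(s))\,dE^n_r(s)-\int_0^t\varphi_r(\zeta^n(s-))\,dD_r^n(s)\Bigr).
\]
Its admission part equals $\cm^n_\varphi(t)+\int_0^tb^n_\varphi(s)\,ds$, where $\cm_\varphi^n$ is a martingale and
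\begin{equation}\label{eq:b}
b_\varphi^n(s)=\sqrt n\sum_r\lambda_r\varphi_r(\zeta^n(s)-a_r)\1_{\{X^n(s)+e_r\in\cs^n\}} .
\end{equation}

\begin{lemma}\label{lem:flow}
The sequence $\hat X^n$ is $C$-tight, and for $\theta\in\R^R$,
\[
\E\,\bigl\|\theta^\top(\hat X^n-\hat X^n(0))-J^n_{\Pi\theta}\bigr\|_T^2\to0.
\]
\end{lemma}
\begin{proof}
Let $\widetilde\cm^n_\varphi$ be the process $\cm^n_\varphi$ computed from the calls reflected by $t\mapsto T-t$. By Lemma~\ref{lem:rev} the two processes have the same law. The reflection turns departures into admissions, with matching weights, and the integrals of $b_\varphi^n$ cancel. Thus
\begin{equation}\label{eq:fb}
J^n_\varphi(t)=\cm^n_\varphi(t)-\bigl(\widetilde\cm^n_\varphi(T)-\widetilde\cm^n_\varphi((T-t)-)\bigr).
\end{equation}
The bracket of $\cm_\varphi^n$ is
\begin{equation}\label{eq:bracket}
\int_0^t\sum_r\lambda_r\varphi_r(\zeta^n(s)-a_r)^2\1_{\{X^n(s)+e_r\in\cs^n\}}\,ds .
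\end{equation}
By \eqref{eq:db}, \eqref{eq:static} and Doob's inequality, $\E\|J_\varphi^n\|_T^2\leq C\langle\varphi,\varphi\rangle$ for all $\varphi\in\ch$.

For a constant family, $J_\theta^n=\theta^\top(\hat X^n-\hat X^n(0))$. The martingale $\cm_\theta^n$ has jumps $O(n^{-1/2})$ and a uniformly Lipschitz bracket, so it is $C$-tight \cite[Theorem VI.4.13]{JS}. By \eqref{eq:fb} and Lemma~\ref{lem:static}, so is $\hat X^n$. For finitely supported $g$, the process $J^n_{\nabla g}=n^{-1/2}(g(\zeta^n)-g(\zeta^n(0)))$ tends to zero uniformly. These gradients are dense in $\cg$, and $\theta-\Pi\theta\in\cg$. The second claim follows.
\end{proof}

Let $\Rs=\emptyset$ if $d=|\co|$, and $\Rs=\{r:a_r\neq0\}$ otherwise. For $r\notin\Rs$, the function $(\Pi\theta)_r$ is constant by Proposition~\ref{prop:M}. For $r\in\Rs$, we have $X_r^n\leq Cn$, and $G_r$ has a hazard rate $\kappa_r=G_r'/K_r$.

Let $\cf^n_t$ record the routes and ages of the initial calls, the arrivals up to $t$, and which calls have left by $t$ and when. On the routes outside $\Rs$, let it also record the holding times of the initial calls and of the calls admitted by $t$. In this filtration a call of age $y$ on a route $r\in\Rs$ leaves with intensity $\kappa_r(y)$. For such $r$ put
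\[
\Lambda_r^n(s;\phi)=\sum_i\phi(y_i)\kappa_r(y_i),
\]
where the $y_i$ are the ages of the route-$r$ calls in progress at time $s$. Then $D_r^n$ has intensity $\Lambda_r^n(s;1)$. By Lemma~\ref{lem:rev}, given $X^n(s)$ the summands are i.i.d.\ with mean $\mu_r\int\phi\,dG_r$. They need not have a finite variance.

\begin{lemma}\label{lem:replace}
Let $r\in\Rs$ and $t\leq T$.
\begin{enumerate}[label=(\roman*)]
\item For $f\in\ell^1(\pi)$ and bounded Borel $\phi(s,y)$,
\[
\frac1n\int_0^tf(\zeta^n(s))\Lambda^n_r(s;\phi(s,\cdot))\,ds\to\alpha_r\pi(f)\int_0^t\!\!\int\phi(s,y)\,G_r(dy)\,ds\qquad\text{in }L^1.
\]
\item For $h\in\ell^2(\pi)$ with $\pi(h)=0$,
\[
\frac1{\sqrt n}\int_0^th(\zeta^n(s))\bigl(\Lambda_r^n(s;1)-n\alpha_r\bigr)\,ds\to0\qquad\text{in }L^1.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), consider the conditional mean of $|n^{-1}\Lambda_r^n(s;\phi)-\alpha_r\int\phi\,dG_r|$ given $X^n(s)$. It is uniformly bounded, and it tends to zero in probability by the law of large numbers. Uniform integrability of $f(\zeta^n(s))$ then reduces (i) to \eqref{eq:lln}. We prove (ii) in two steps.

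\emph{Step 1: Reweighting the departures.} For large $m$ let $\phi=\1_{\{\kappa_r\leq m\}}/G_r(\{\kappa_r\leq m\})$. Then $\int\phi\,dG_r=1$, and $\varepsilon_m:=\int(1-\phi)^2dG_r\to0$ as $m\to\infty$. Let
\[
\Sigma^n=\sum h(\zeta^n(s-))\,(1-\phi(S)),
\]
where the sum is over the route-$r$ departure epochs $s\in(0,t]$ and $S$ is the total holding time of the departing call. By Lemma~\ref{lem:rev}, $\Sigma^n$ has the law of the sum of $h(\zeta^n(s))(1-\phi(S))$ over the route-$r$ admissions in $(0,t]$. At an admission, $1-\phi(S)$ is centered and independent of the past. Hence $\E(\Sigma^n)^2\leq Cn\varepsilon_m$ by \eqref{eq:db} and \eqref{eq:static}, with $C$ independent of $m$.

In the filtration $(\cf_t^n)$, on the other hand, $\Sigma^n-\int_0^th(\zeta^n(s))\Lambda_r^n(s;1-\phi)\,ds$ is the value at $t$ of a martingale. Its second moment is $t\varepsilon_m\mu_r\E[h(\zeta^n(0))^2X_r^n(0)]\leq Cn\varepsilon_m$. Therefore
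\[
\E\Bigl(\frac1{\sqrt n}\int_0^th(\zeta^n(s))\Lambda^n_r(s;1-\phi)\,ds\Bigr)^2\leq C\varepsilon_m .
\]
It now suffices to prove (ii) with $\Lambda_r^n(s;\phi)$ in place of $\Lambda_r^n(s;1)$, for fixed $m$.

\emph{Step 2: The reweighted intensity varies slowly.} The function $\chi=\phi\kappa_r$ is bounded, and $\int\chi\,dF_r=\mu_r$. By Lemmas~\ref{lem:rev} and~\ref{lem:static}, the stationary process $\Theta^n(s)=n^{-1/2}(\Lambda^n_r(s;\phi)-n\alpha_r)$ is bounded in $L^2$. Writing $y$ for age and $v$ for residual time,
\[
\sqrt n\,(\Theta^n(s)-\Theta^n(0))=\sum_{\text{calls at time }0}\bigl(\chi(y+s)\1_{\{v>s\}}-\chi(y)\bigr)+\sum_{\text{calls at time }s}\chi(y)\1_{\{y<s\}} .
\]
The left side has mean zero. Each sum on the right has conditionally i.i.d.\ terms, and their number has mean and variance $O(n)$. Its variance is thus at most $Cn$ times the second moment of one term. These second moments tend to zero with $s$, because $\chi$ is bounded, $F_r$ has a bounded density, and translation is continuous in $L^2_{\mathrm{loc}}$. Hence
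\[
\omega(\delta):=\sup_n\sup_{s\leq\delta}\|\Theta^n(s)-\Theta^n(0)\|_{L^2}\to0\qquad\text{as }\delta\to0 .
\]
Cut $[0,t]$ into intervals of length $\delta$ and freeze $\Theta^n$ at their left endpoints. By the Cauchy-Schwarz inequality,
\[
\E\Bigl|\int_0^th(\zeta^n(s))\Theta^n(s)\,ds\Bigr|\leq C\omega(\delta)+\frac C\delta\Bigl\|\int_0^\delta h(\zeta^n(s))\,ds\Bigr\|_{L^2}.
\]
The last norm tends to zero by \eqref{eq:lln} and uniform integrability of $h(\zeta^n(s))^2$. Let $n\to\infty$ and then $\delta\to0$.
\end{proof}

\subsection{The diffusion limit}
The limit is built from independent random elements $\hat X(0)$, $(\hat N,W)$ and $Y_1,\dots,Y_R$. The vector $\hat X(0)$ is as in Lemma~\ref{lem:static}. The pair $(\hat N,W)$ is a centered Brownian motion in $\R^{2R}$ with covariance matrix
\begin{equation}\label{eq:covW}
\begin{pmatrix}\bla&M\\M&2M-M\bal^{-1}M\end{pmatrix}.
\end{equation}
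Each $Y_r$ is a continuous centered Gaussian process with, for $s\leq t$,
\begin{equation}\label{eq:covY}
\E\,Y_r(s)Y_r(t)=\rho_rF_r(s)(1-F_r(t))+\alpha_r\int_0^sG_r(s-u)K_r(t-u)\,du .
\end{equation}
Their counterparts in the $n$-th network are
\begin{align}
Y_r^n(t)&=\frac1{\sqrt n}\Bigl(D_r^n(t)-X_r^n(0)F_r(t)-\int_0^tG_r(t-u)\,dE_r^n(u)\Bigr),\label{eq:Yn}\\
\theta^\top W^n(t)&=\cm_\varphi^n(t)-\frac1{\sqrt n}\sum_{r\in\Rs}\int_0^th_r(\zeta^n(s-))\bigl(dD_r^n(s)-\Lambda_r^n(s;1)\,ds\bigr),\label{eq:Wn}
\end{align}
where $\varphi=\Pi\theta$ and $h_r=\varphi_r-\pi(\varphi_r)$.

\begin{lemma}\label{lem:noise}
$(\hat X^n(0),\hat N^n,W^n,Y^n)\Rightarrow(\hat X(0),\hat N,W,Y)$.
\end{lemma}
\begin{proof}
\emph{Step 1: Tightness and covariance of $Y^n$.} For $s<t$, the variable $\sqrt n(Y_r^n(t)-Y_r^n(s))$ is a sum over calls of centered indicators of departure in $(s,t]$. These are martingale differences if, given $X^n(0)$, we reveal the initial residual times one at a time and then reveal each holding time at admission. The sums of their conditional second moments, and of their conditional fourth moments, are at most
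\[
\Upsilon=\mu_r(t-s)X_r^n(0)+\int_0^t\bigl(G_r(t-u)-G_r(s-u)\bigr)\,dN_r^n(u).
\]
The integrand takes values in $[0,1]$ and has Lebesgue integral at most $t-s$. For $t-s\geq1/n$ we thus have $\E\Upsilon^4\leq Cn^4(t-s)^4$, and Rosenthal's inequality gives $\E|Y_r^n(t)-Y_r^n(s)|^4\leq C(t-s)^2$. So the linear interpolation of $Y_r^n$ on the grid $n^{-1}\Z$ is $C$-tight.

By \eqref{eq:Yn}, $\sqrt nY_r^n$ is a difference of two nondecreasing processes, and the second increases by at most $\Upsilon$ on $[s,t]$. The oscillation of $\sqrt nY_r^n$ on a grid interval is therefore bounded in $L^4$. The largest oscillation of $Y_r^n$ on the $O(n)$ grid intervals is then $O(n^{-1/4})$ in probability, and $Y^n$ is $C$-tight.

The same martingale differences show that $\E Y_r^n(s)Y_r^n(t)$ is given by \eqref{eq:covY}, with $\E X_r^n(0)/n$ in place of $\rho_r$ and $\lambda_r\bp(X^n(0)+e_r\in\cs^n)$ in place of $\alpha_r$. These coefficients converge to $\rho_r$ and $\alpha_r$, by Lemma~\ref{lem:static}, \eqref{eq:rare} and \eqref{eq:lln}. By the fourth moment bound, every limit point of $Y_r^n$ has covariance \eqref{eq:covY}.

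\emph{Step 2: Brackets of $(\hat N^n,W^n)$.} We work in the filtration $(\cf_t^n)$. By \eqref{eq:rare} and uniform integrability, the indicator in \eqref{eq:bracket} may be replaced by $\1_{\{\zeta^n(s)\geq a_r\}}$ in the limit. By \eqref{eq:db} and \eqref{eq:lln}, the bracket of $\cm_\varphi^n$ then tends to $t\langle\varphi,\varphi\rangle=t\,\theta^\top M\theta$. In the same way, its bracket with $\hat N_r^n$ tends to $t\alpha_r\pi(\varphi_r)=t(M\theta)_r$. The departure martingale in \eqref{eq:Wn} is orthogonal to both. By Lemma~\ref{lem:replace}(i), its bracket tends to
\[
t\sum_r\alpha_r\pi(h_r^2)=t\,\theta^\top(M-M\bal^{-1}M)\theta .
\]
This gives \eqref{eq:covW}. The Lindeberg condition follows from \eqref{eq:static} and $\varphi_r\in\ell^2(\pi)$.

\emph{Step 3: Joint convergence.} Fix $t_0\leq T$ and consider the martingale $\E[Y_r^n(t_0)\mid\cf_t^n]$, which equals $Y_r^n(t_0)$ at $t=T$. Given $X^n(0)$, its initial value is $n^{-1/2}$ times a sum of $X_r^n(0)$ bounded centered i.i.d.\ variables, and these sums are independent across routes. For finitely many $t_0$, the initial values thus have a joint Gaussian limit, independent across routes and independent of $\hat X(0)$.

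After time $0$ the martingale is a compensated sum of jumps. If $r\notin\Rs$, it jumps at each route-$r$ admission $s\leq t_0$ by $n^{-1/2}(\1_{\{S\leq t_0-s\}}-G_r(t_0-s))$, where $S$ is the holding time. This jump is centered given the admission, so the martingale is orthogonal to $(\hat N^n,W^n)$. If $r\in\Rs$, it jumps by $n^{-1/2}K_r(y+t_0-s)/K_r(y)$ when a route-$r$ call of age $y$ leaves at time $s\leq t_0$. It is then orthogonal to $\hat N^n$ and $\cm_\varphi^n$. Its bracket with the departure martingale in \eqref{eq:Wn} tends to zero by Lemma~\ref{lem:replace}(i), because $\pi(h_r)=0$.

These martingales are orthogonal for different routes. For one route and any two values of $t_0$, their bracket has a continuous deterministic limit, by \eqref{eq:rare} and \eqref{eq:lln} or by Lemma~\ref{lem:replace}(i). The martingale central limit theorem now gives the convergence of $(\hat X^n(0),\hat N^n,W^n)$ jointly with the finite-dimensional distributions of $Y^n$, with Gaussian limits for the $Y_r^n$ and the stated independence. Step~1 completes the proof.
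\end{proof}

Let $H_r=\sum_{k\geq1}G_r^{*k}$ be the renewal measure of $G_r$, and put $\nu=M\bal^{-1}\bH$. Define the kernel and the input by
\begin{equation}\label{eq:KPsi}
\ck+\nu*\ck=M,\qquad\Psi=\hat X(0)+(\Id+\nu*)^{-1}\Xi,
\end{equation}
where $\Xi(t)=W(t)-M\bal^{-1}\bigl(Y(t)+(\bH*Y)(t)+t\bmu\hat X(0)\bigr)$. By Proposition~\ref{prop:M}(ii) and \eqref{eq:covW}, the process $\Xi$ takes values in $V$. Hence $\Psi$ is an input, and Theorem~\ref{thm:vsp} applies.

\begin{theorem}\label{thm:main}
Suppose that Assumption~\ref{asm} holds. Then $(\hat X^n,\hat N^n,\hat D^n)\Rightarrow(\hat X,\hat N,\hat D)$ on every interval $[0,T]$, where $\hat X=\Gamma_\ck(\Psi)$ and $\hat D$ is given by \eqref{eq:limD}. Equivalently, $(\hat X,\hat D)$ is the unique solution of
\begin{align}
\hat X(t)&=\hat X(0)+W(t)-M\bal^{-1}\hat D(t)-MA_\cc^\top\eta(t),\label{eq:limX}\\
\hat D(t)&=Y(t)+(\bH*Y)(t)+t\bmu\hat X(0)+\bigl(\bH*(\hat X-\hat X(0))\bigr)(t),\label{eq:limD}
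\end{align}
subject to Conditions~2 to 4 of Definition~\ref{def:vsp} for $(\hat X,\eta)$. In particular, the centered and scaled numbers of lost calls, $\hat N^n-\hat E^n$, converge to $\hat N-\hat D-\hat X+\hat X(0)$.
\end{theorem}
\begin{proof}
Substituting \eqref{eq:limD} into \eqref{eq:limX} gives $(\Id+\nu*)(\hat X-\hat X(0))=\Xi-MA_\cc^\top\eta$. This is Condition~1 of Definition~\ref{def:vsp} for $\Psi$. So the two descriptions agree, and uniqueness follows from Theorem~\ref{thm:vsp}. We derive both equations in the $n$-th network and pass to the limit.

\emph{Step 1: Departures.} Since $\rho_rF_r(t)+\alpha_r\int_0^tG_r(u)\,du=\alpha_rt$, definition \eqref{eq:Yn} gives
\[
\hat D_r^n=Y_r^n+F_r\hat X_r^n(0)+G_r*\hat E_r^n,\qquad\hat E^n=\hat D^n+\hat X^n-\hat X^n(0).
\]
Apply $\Id+H_r*$, which is the inverse of $\Id-G_r*$, and use $(F_r+H_r*F_r)(t)=\mu_rt$. We find that \eqref{eq:limD} holds exactly for $(\hat X^n,\hat D^n,Y^n)$.

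\emph{Step 2: Net flow.} Fix $\theta$, and let $\varphi$ and $h_r$ be as in \eqref{eq:Wn}. We write $o(1)$ for terms that tend to zero in $L^1$ at each fixed $t$. By \eqref{eq:div} and \eqref{eq:b},
\[
\int_0^tb_\varphi^n(s)\,ds=\sqrt n\int_0^t\sum_r\alpha_r\varphi_r(\zeta^n(s))\,ds-B^n(t),
\]
where
\[
B^n(t)=\sqrt n\int_0^t\sum_r\lambda_r\varphi_r(\zeta^n(s)-a_r)\1_{\{\zeta^n(s)\geq a_r\}}\1_{\{X^n(s)+e_r\notin\cs^n\}}\,ds .
\]
Consequently
\[
J_\varphi^n(t)=\cm_\varphi^n(t)-\sum_r\int_0^t\varphi_r(\zeta^n(s-))\,d\hat D_r^n(s)-B^n(t).
\]
Write $\varphi_r=(M\theta)_r/\alpha_r+h_r$, and recall that $h_r=0$ for $r\notin\Rs$. Lemma~\ref{lem:flow}, Lemma~\ref{lem:replace}(ii) and \eqref{eq:Wn} give
\begin{equation}\label{eq:pre}
\theta^\top(\hat X^n(t)-\hat X^n(0))=\theta^\top W^n(t)-\theta^\top M\bal^{-1}\hat D^n(t)-B^n(t)+o(1).
\end{equation}

\emph{Step 3: Directions of reflection.} On $\{\zeta^n\geq a_r\}$ we have
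\[
\1_{\{X^n+e_r\notin\cs^n\}}=\sum_{j\in\cc}\1_{\{Z_j^n<A_{jr}\}},
\]
unless two critical links, or one underloaded link, have fewer than $\bar a$ free circuits. The first exception changes $B^n(t)$ by $O(n^{-1/2})$ in $L^1$, by \eqref{eq:static} with $|I|=2$. So does the second, by \eqref{eq:rare} and the Cauchy-Schwarz inequality. Hence
\[
B^n(t)=\sum_{j\in\cc}\sqrt n\int_0^tf_j(\zeta^n(s),Z_j^n(s))\,ds+o(1),\qquad f_j(z,k)=\sum_r\lambda_r\varphi_r(z-a_r)\1_{\{z\geq a_r,\,k<A_{jr}\}}.
\]
With $I=\co\cup\{j\}$, identity \eqref{eq:db} gives $\pi_I(f_j)=\sum_rA_{jr}\alpha_r\pi(\varphi_r)=A_jM\theta$. Lemma~\ref{lem:avg} thus applies to $f_j-(A_jM\theta)\1_{\{k=0\}}$. Setting
\[
\eta_j^n(t)=\sqrt n\int_0^t\1_{\{Z_j^n(s)=0\}}\,ds,
\]
we obtain $B^n(t)=\theta^\top MA_\cc^\top\eta^n(t)+o(1)$. By \eqref{eq:pre}, equation \eqref{eq:limX} holds for $(\hat X^n,W^n,\hat D^n,\eta^n)$ up to an error $o(1)$.

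\emph{Step 4: Passage to the limit.} We work on $[0,T+1]$. By \eqref{eq:static}, $\E\eta_j^n(T+1)\leq C$, so the measures $d\eta_j^n$ are tight. By Lemmas~\ref{lem:flow} and~\ref{lem:noise} and the Skorokhod representation theorem, every subsequence has a further subsequence along which, almost surely, $(\hat X^n,\hat N^n,W^n,Y^n)$ converges uniformly to a continuous limit $(\hat X,\hat N,W,Y)$ and $d\eta^n$ converges weakly to some $d\eta$.

By Step~1, $\hat D^n$ converges uniformly to the process in \eqref{eq:limD}. Since $\eta^n(t)\to\eta(t)$ for almost every $t$, Step~3 shows that \eqref{eq:limX} holds for almost every $t$. By right continuity it holds for all $t\leq T$. At $t=0$ it gives $MA_\cc^\top\eta(0)=0$, and so we may replace $\eta$ by $\eta-\eta(0)$. By stationarity, Lemma~\ref{lem:static} and continuity, $\hat X$ stays in $\cp$. Finally, $d\eta_j^n$ is carried by the times at which $A_j\hat X^n=(c_j^n-nc_j)/\sqrt n$, and this constant tends to $\beta_j$. Condition~4 follows. Every limit point therefore satisfies $\hat X=\Gamma_\ck(\Psi)$, which proves the theorem.
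\end{proof}

\subsection{Consequences}
The first corollary covers the Halfin-Whitt regime, in which no link is overloaded.

\begin{corollary}\label{cor:critical}
Suppose that $\sum_rA_{jr}\lambda_r/\mu_r\leq c_j$ for all $j$, and that the network starts in equilibrium. Let $A$ be arbitrary, reduced as in Remark~\ref{rk:asm}, and let the $G_r$ be arbitrary distributions on $(0,\infty)$ with finite means. Then $\hat X^n\Rightarrow\hat X$, where
\[
\hat X_r(t)=(1-F_r(t))\hat X_r(0)+\int_0^tK_r(t-s)\,d\hat N_r(s)-Y_r(t)-\lambda_r\sum_{j\in\cc}A_{jr}\int_0^tK_r(t-s)\,d\eta_j(s)
\]
and $(\hat X,\eta)$ satisfies Conditions~2 to 4 of Definition~\ref{def:vsp}. The number of lost route-$r$ calls, divided by $\sqrt n$, converges as a process to $\lambda_r\sum_{j\in\cc}A_{jr}\eta_j$.
\end{corollary}
\begin{proof}
Take $p\equiv1$, so that $\co=\emptyset$ and $M=\bal=\bla$. Then $W=\hat N$ by \eqref{eq:covW}, and $\nu=\bH$. The inverse of $\Id+H_r*$ is $\Id-G_r*$. Hence \eqref{eq:KPsi} gives $\ck=\operatorname{diag}(\lambda_rK_r)$ and the stated input. The last claim follows from \eqref{eq:limX}.
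\end{proof}

For one link and one route, $\hat X$ is thus the image of the infinite-server diffusion limit, started from $\hat X(0)$, under the map of \cite{WC} with barrier $\beta$.

\begin{corollary}\label{cor:exp}
Under Assumption~\ref{asm}, if the holding times are exponential, then
\[
d\hat X=-M\brho^{-1}\hat X\,dt+dB-MA_\cc^\top\,d\eta,
\]
where $B$ is a Brownian motion with covariance $2M$, independent of $\hat X(0)$.
\end{corollary}
\begin{proof}
Here $H_r(ds)=\mu_r\,ds$, and \eqref{eq:covY} equals $\frac12\rho_r(e^{-\mu_r(t-s)}-e^{-\mu_r(t+s)})$. So $Y_r$ is an Ornstein-Uhlenbeck process started at $0$, and $Y+\bH*Y$ is a Brownian motion with covariance $\bal$. Insert \eqref{eq:limD} into \eqref{eq:limX} and set $B=W-M\bal^{-1}(Y+\bH*Y)$.
\end{proof}

The mobility also gives the response of the network to a change in the offered traffic.

\begin{corollary}\label{cor:time}
Under Assumption~\ref{asm}, change the arrival rates after time $0$ to $n\lambda_r+\sqrt n\,\hat\lambda_r(t)$, with $\hat\lambda$ bounded and Borel. Then Theorem~\ref{thm:main} holds with $\hat N(t)+\int_0^t\hat\lambda(s)\,ds$ in place of $\hat N(t)$ and $W(t)+M\bla^{-1}\int_0^t\hat\lambda(s)\,ds$ in place of $W(t)$.
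\end{corollary}
\begin{proof}
Under the stationary law, the log-likelihood ratio of the new arrival processes on $[0,T]$ differs from
\[
\sum_r\Bigl(\int_0^T\frac{\hat\lambda_r}{\lambda_r}\,d\hat N_r^n-\frac12\int_0^T\frac{\hat\lambda_r^2}{\lambda_r}\,ds\Bigr)
\]
by a term that tends to zero in probability. Approximating $\hat\lambda$ in $L^2$ by step functions shows that it converges, jointly with the processes of Theorem~\ref{thm:main} and Lemma~\ref{lem:noise}, to the same expression with $\hat N$. By Le Cam's third lemma \cite[Theorem 6.6]{vdV}, the new limit law is the old one weighted by the exponential of this expression. By Girsanov's theorem and \eqref{eq:covW}, the weighting adds the stated drifts.
\end{proof}

\section{A link with two call sizes}\label{sec:example}
Consider one link with $A=(1,2)$, $c^n=3n$ and $\mu_1=\mu_2=1$. Let $\lambda_1=p^{-1}$ and $\lambda_2=p^{-2}$, with $0<p<1$. The link is overloaded, $\alpha=\rho=(1,1)$, and $V$ is spanned by $v=(-2,1)^\top$. Hence $M=Q\,vv^\top$ with $Q=M_{22}$, whereas $M_0=\frac15vv^\top$.

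\subsection{Explicit mobility}
\begin{proposition}\label{prop:explicit}
The family $\Pi e_2$ is bounded, and
\[
Q=\frac{1+4p-\sqrt{1+4p^2}}{(2+3p)\bigl(3+2p-\sqrt{1+4p^2}\bigr)} .
\]
In particular, $Q=p+o(p)$ as $p\to0$.
\end{proposition}
\begin{proof}
Let $q=p/(2+3p)$, and let $w=(\sqrt{1+4p^2}-1-2p)/(2p)$ be the root in $(-1,0)$ of $(1+w)(1+pw)=-pw$. Define
\[
\varphi_2(z)=q(1-w^{z+1})\quad(z\geq-1),\qquad\varphi_1(z)=-\varphi_2(z)-p^{-1}\varphi_2(z-1)\quad(z\geq0).
\]
As $\varphi_2(-1)=0$, the second formula says that $\langle\varphi,\nabla\1_{\{0,\dots,z\}}\rangle=0$ for all $z\geq0$. Thus $\varphi\in\cg^\perp$. The choice of $q$ and $w$ gives $\varphi_2(z)=1+\varphi_1(z)+\varphi_1(z+1)$. Hence $\varphi=e_2+\nabla g$, where $g(z)-g(z+1)=\varphi_1(z)$, and $g\in\ell^2(\pi)$ because it grows linearly. So $\varphi=\Pi e_2$, and $Q=\pi(\varphi_2)=q(1-w)/(1-pw)$.
\end{proof}

With exponential holding times, Corollary~\ref{cor:exp} shows that $\hat X_2$ has autocorrelation $e^{-5Qt}$. Independent blocking predicts $e^{-t}$ for every $p$. The true relaxation time is about $1/(5p)$ mean holding times for small $p$. The reason is that a departing call is then nearly always replaced by a call of the same size.

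\subsection{Constant holding times}
Equations \eqref{eq:limX} and \eqref{eq:limD} make sense for all $G_r$. They no longer give the limit if Assumption~\ref{asm}(iii) is dropped, because calls admitted together may leave together.

\begin{proposition}\label{prop:constant}
Let all holding times equal $1$, and start the link in equilibrium. For all sufficiently small $p$, no subsequence of $\hat X^n$ converges in law on $[0,2]$ to the solution $\hat X$ of \eqref{eq:limX} and \eqref{eq:limD}.
\end{proposition}
\begin{proof}
We compare the quadratic covariations of the route-$2$ occupancy on the windows $[0,\frac12]$ and $[1,\frac32]$.

\emph{Step 1: The covariation of $\hat X$.} For $t\leq1$ we have $\hat D(t)=Y(t)+t\hat X(0)$, where $Y$ is a pair of independent standard Brownian bridges, and $Y$ vanishes after time $1$. The limit equations give $\hat D(1+t)-\hat D(1)=W(t)+(\Id-M)\hat D(t)$. The covariation matrix of $\hat X(1+\cdot)$ with $\hat X$ therefore grows at rate
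\[
-M\bigl((2M-M^2)-(\Id-M)M\bigr)=-M^2 .
\]
Its $(2,2)$ entry is $-5Q^2=O(p^2)$.

\emph{Step 2: A tandem chain.} Consider the chain on $\Z_+^2$ that, for $r=1,2$, jumps by $(r,0)$ at rate $1$, and by each of $(-r,r)$ and $(0,-r)$ at rate $p^{-r}$ whenever it can. Its coordinates are two free capacities, and the admissions of the first are the departures of the second. Reversing the jumps with respect to $\pi\otimes\pi$ gives the same chain with its coordinates exchanged, and the total jump rate is symmetric in the coordinates. So $\pi\otimes\pi$ is invariant. Since $(0,0)$ can be reached from every state, the chain is irreducible and positive recurrent.

Let $S_i$ count route-$2$ admissions minus route-$2$ departures in coordinate $i$. Let $\tau$ be the time between two successive entrances to $(0,0)$, and let $\Delta_i$ be the increment of $S_i$ over this cycle. Then $\E\tau=1/(2(1-p)^2)$. With $g$ as in the proof of Proposition~\ref{prop:explicit}, equation \eqref{eq:div} shows that $S_1$ plus $g$ of the first coordinate is a martingale. Its bracket has a bounded density with stationary mean $2Q$. Optional stopping and the cycle formula give
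\[
\E\Delta_1=0,\qquad\E\Delta_1^2=2Q\,\E\tau=p+o(p).
\]
By the reversal symmetry, $\Delta_2$ has the law of $-\Delta_1$. Now consider three cycles:
\[
\begin{array}{lcc}
\text{path}&\text{probability}&(\Delta_1,\Delta_2)\\ \hline
(0,0),(2,0),(1,1),(0,2),(0,0)&p/4+o(p)&(-1,1)\\
(0,0),(2,0),(1,1),(1,0),(0,1),(0,0)&p/4+o(p)&(-1,0)\\
(0,0),(1,0),(2,0),(0,2),(0,0)&p/2+o(p)&(1,0)
\end{array}
\]
They account for $\E\Delta_1^2$ up to $o(p)$. By the Cauchy-Schwarz inequality, all other cycles contribute $o(p)$ to $\E\Delta_1\Delta_2$. Hence
\[
\sigma:=\E\Delta_1\Delta_2/\E\tau=-p/2+o(p).
\]
By the central limit theorem for regenerative processes, the finite-dimensional distributions of $n^{-1/2}(S_1,S_2)(n\,\cdot)$ converge to those of a planar Brownian motion with covariation $\sigma t$.

\emph{Step 3: Comparison with the link.} Call the departures in $[0,\frac12]$, together with the arrivals in $[0,\frac12]$ and $[1,\frac32]$, the driving events. The departures in the second window are the admissions of the first, delayed by $1$. So $(\zeta^n(s/n),\zeta^n(1+s/n))$, $s\leq n/2$, is computed from its initial value and the driving events by the rules of the tandem chain.

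Let $\mathbf Q_n$ be the law of the driving events in which the departures on each route are instead independent Poisson processes of rate $n$. Under both laws, the departure epochs are i.i.d.\ uniform given the two departure counts. Under $\bp$, these counts are conditionally independent and binomial with parameters $X_r^n(0)$ and $\frac12$. By Lemma~\ref{lem:static}, they are within $O(\sqrt n)$ of $n/2$ in probability, and their joint atoms are at most $C/n$. In this range the atoms under $\mathbf Q_n$ are bounded below by a positive multiple of $1/n$. The likelihood ratio is thus tight under $\bp$, and the law of the driving events is contiguous to $\mathbf Q_n$.

Two copies of the tandem chain with common Poisson driving events coalesce almost surely. Indeed, the pair is tight, so it almost surely visits some finite set at arbitrarily large times, and from a finite set a fixed run of route-$1$ arrivals takes both copies to $(0,0)$. Changing the initial value from a fixed state to $(0,0)$ therefore changes $(S_1,S_2)$ uniformly by $o(\sqrt n)$ in $\mathbf Q_n$-probability, and hence in $\bp$-probability. The initial value $(\zeta^n(0),\zeta^n(1))$ is tight by \eqref{eq:static}. It follows that
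\[
\bigl(\hat X_2^n(t)-\hat X_2^n(0),\ \hat X_2^n(1+t)-\hat X_2^n(1)\bigr),\qquad t\leq\tfrac12,
\]
is asymptotically equal to a function of the driving events alone. Under $\mathbf Q_n$ this function has the Brownian limit of Step~2.

By contiguity, any limit law of the displayed process, restricted to dyadic times, is absolutely continuous with respect to that Brownian law. Its quadratic covariation along dyadic partitions is then $\sigma t$. For small $p$ we have $\sigma\neq-5Q^2$, which by Step~1 excludes $\hat X$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
Under Assumption~\ref{asm}, the equilibrium fluctuations of a large loss network converge to a Volterra-Skorokhod reflection in a polyhedron (Theorem~\ref{thm:main}). Their law at one time is insensitive to the holding time distributions, while their dynamics involve these distributions through the renewal measures. Critical links produce the reflection. Overloaded links produce the mobility matrix \eqref{eq:M}, which sets the noise, the relaxation, the directions of reflection and the response to changes in traffic. Independent blocking gives this matrix only when $d=|\co|$ (Proposition~\ref{prop:M}).

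When $d>|\co|$, we have not identified the limit for holding times without a density on routes through overloaded links. Proposition~\ref{prop:constant} shows that it can be different when there are atoms, and the singular continuous case is open. Our proofs rest on time reversal, so non-Poisson arrivals and initial states far from equilibrium will need other methods.

\end{document}
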